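\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bm}{\partial M}
\newcommand{\R}{\mathbb{R}}

\title[Flexibility of weighted Ricci curvature bounds]{Flexibility of lower weighted Ricci curvature bounds with effective dimension between $1$ and $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21; Secondary 53C20, 53C23}
\keywords{Weighted Ricci curvature; Manifold with boundary; Conformal deformation}

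\begin{document}

\begin{abstract}
We prove that for $N\in(1,n)$, a lower bound for the $N$-weighted Ricci curvature restricts neither the topology, the conformal class, nor the coarse geometry of an $n$-manifold. Every weighted manifold of dimension $n\geq2$, with or without boundary, has a conformal deformation which almost preserves distances and measure, and which makes the weighted Ricci curvature and the weighted mean curvature of the boundary as large as desired. The size of the deformation is bounded in terms of $n$ and $N$ alone. This settles the range left open by Wylie and by Sakurai. We also prove that such deformations cannot be made uniformly small.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns lower weighted Ricci curvature bounds in the one range of the effective dimension for which no comparison geometry has been found. We show that in this range the bounds are completely flexible.

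Let $(M,g)$ be a Riemannian manifold of dimension $n\geq2$, and let $f$ be a smooth function on $M$. For $N\in(-\infty,\infty]$, the \textit{$N$-weighted Ricci curvature} (\cite{BE}) is the tensor
\[
\ric^{N}_{g,f}:=\ric_{g}+\Hess_{g}f-\frac{df\otimes df}{N-n}.
\]
The last term is omitted when $N\in\{n,\infty\}$, and only constant $f$ is allowed when $N=n$.

The comparison geometry for $N\in[n,\infty]$ is classical (see e.g., \cite{WW}). Much of it has been carried over to $N\in(-\infty,1]$, or to parts of this range, by Ohta \cite{O}, Kolesnikov and Milman \cite{KM}, Milman \cite{M}, Wylie \cite{W}, and Wylie and Yeroshkin \cite{WY}. Wylie \cite{W} proved that for $N\leq1$, a complete manifold with $\ric^{N}_{g,f}\geq0$ and $f$ bounded above is a warped product over $\R$ as soon as it contains a line. He asked what happens for $N\in(1,n)$. Sakurai \cite{Sa} proved a volume growth rigidity theorem, a splitting theorem and an eigenvalue rigidity theorem for manifolds with boundary when $N\leq1$, and raised the same question for each of them (Remarks 1.1, 1.3 and 1.4 in \cite{Sa}).

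Behind these questions is a more basic one: which spaces satisfy a lower bound for $\ric^{N}_{g,f}$ with $N\in(1,n)$? Our answer is that, up to an arbitrarily small error in distance and measure, all of them do.

The proof starts from radial deformations. For these, the curvature condition is a pair of differential inequalities for a plane curve. When $N\in(1,n)$, the inequalities admit a closed curve, namely a triangle. This gives a compactly supported deformation of $\R^{n}$ whose gain in curvature dominates its own gradient. Because of this margin, small copies of it can be superposed on any manifold. The plan of spreading one local deformation by a covering is borrowed from Lohkamp's work \cite{Lo1}, \cite{Lo2} on negative Ricci curvature.

\subsection{Setting}
Throughout, $M$ is a connected smooth manifold of dimension $n\geq2$. It may be non-compact, and its boundary $\bm$ may be empty. A \textit{weighted structure} on $M$ is a pair $(g,f)$ of a smooth Riemannian metric and a smooth function. We write $d_{g}$ for the distance, $B_{r}(S)$ for the closed $r$-neighborhood of a set $S$, and $m_{g,f}:=e^{-f}\vol_{g}$. For the outer unit normal $\nu$ of $\bm$, the second fundamental form and the \textit{weighted mean curvature} are
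\[
\II_{g}(X,Y):=g(\nabla_{X}\nu,Y),\qquad H_{g,f}:=\tr\II_{g}-\nu f.
\]
The latter is the $f$-mean curvature of \cite{Sa}.

\subsection{Flexibility}
Our main result is the following:

\begin{thm}\label{thm:main}
Let $n\geq2$ and $N\in(1,n)$. There is a constant $\Lambda=\Lambda(n,N)$ with the following property. Let $(g_{0},f_{0})$ be a weighted structure on an $n$-dimensional manifold $M$, let $K:M\to\R$ be continuous, and let $\epsilon>0$. Let $A\subset U\subset M$ with $A$ closed and $U$ open. Then there are smooth functions $\varphi,\psi:M\to[-\Lambda,\Lambda]$, supported in $U$, such that
\[
(g,f):=(e^{2\varphi}g_{0},\,f_{0}+\psi)
\]
satisfies the following:
\begin{enumerate}
\item $\ric^{N}_{g,f}\geq\ric^{N}_{g_{0},f_{0}}$ on $M$, and $\ric^{N}_{g,f}>Kg$ on $A$;
\item $\II_{g}>Kg$ and $H_{g,f}>K$ on $A\cap\bm$;
\item $d_{g}\leq(1+\epsilon)d_{g_{0}}+\epsilon$ and $d_{g_{0}}\leq(1+\epsilon)d_{g}+\epsilon$;
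\item for every compact set $S\subset M$, with $B_{\epsilon}(S)$ taken for $g_{0}$,
\[
m_{g_{0},f_{0}}\bigl(S\cap\{|\varphi|+|\psi|>\epsilon\}\bigr)\leq\epsilon\,m_{g_{0},f_{0}}(B_{\epsilon}(S)).
\]
\end{enumerate}
\end{thm}

The principal case is $A=U=M$. Since $\varphi$ is bounded, $g$ is complete if $g_{0}$ is. The theorem singles out the range $(1,n)$ exactly:

\begin{cor}\label{cor:existence}
For $n\geq2$ and $N\in(-\infty,\infty]$, the following are equivalent:
\begin{enumerate}
\item $N\in(1,n)$;
\item every conformal class on every $n$-dimensional manifold contains a complete metric $g$ such that $\ric^{N}_{g,f}\geq g$ and $H_{g,f}\geq1$ for some bounded smooth function $f$;
\item some closed $n$-dimensional manifold with infinite fundamental group has a weighted structure with $\ric^{N}_{g,f}>0$.
\end{enumerate}
\end{cor}

Thus tori, surfaces of any genus and hyperbolic manifolds all carry positive $N$-weighted Ricci curvature, however close $N\in(1,n)$ is to $1$.

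The closest earlier results that we know concern the spectral condition $\ric_{g}-\gamma(\Delta u/u)g>0$, where $u>0$, $\gamma>0$ and $\Delta:=\tr\Hess$. Starting from an example due to Bour and Carron, Antonelli and Xu \cite{AX} proved that it is preserved by connected sums when $n\geq3$ and $\gamma>(n-1)/(n-2)$. See \cite{ALS} for related examples with boundary. By Lemma \ref{lem:conformal} below, the spectral condition implies that $(u^{2\gamma}g,(n-2)\gamma\log u)$ has positive $N$-weighted Ricci curvature if $N<n$ and $\gamma(n-2)(2-N)\leq n-N$. For $n\geq3$ and $N\in(1,n)$, one can therefore deduce from \cite{AX} that connected sums of copies of $S^{1}\times S^{n-1}$ have positive $N$-weighted Ricci curvature. This route gives nothing on surfaces. For $n=3$ and $N\leq7/5$ it requires $\gamma\leq8/3$, so that the conformal Laplacian is positive, and it reaches only manifolds admitting positive scalar curvature.

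We also mention that Antonelli, Frenck and Hanke \cite{AFH} found a transition to full flexibility for spectral scalar curvature. For $N=\infty$, Li \cite{Li} constructed positive weighted Ricci curvature on homotopy spheres.

\subsection{Approximation and failure of rigidity}
If $M$ is compact with $\bm\neq\emptyset$, and $p\in(1,\infty)$, we denote by
\[
\mu_{p}(g,f):=\inf_{u\in W^{1,p}_{0}(M)\setminus\{0\}}\frac{\int_{M}|du|_{g}^{p}\,dm_{g,f}}{\int_{M}|u|^{p}\,dm_{g,f}}
\]
the first Dirichlet eigenvalue of the weighted $p$-Laplacian.

\begin{cor}\label{cor:density}
Let $N\in(1,n)$.
\begin{enumerate}
\item Let $(g_{0},f_{0})$ be a weighted structure on a compact $n$-dimensional manifold. There are weighted structures $(g_{i},f_{i})$, with $g_{i}$ conformal to $g_{0}$ and $|f_{i}-f_{0}|\leq\Lambda$, such that
\[
\ric^{N}_{g_{i},f_{i}}\geq i\,g_{i},\qquad H_{g_{i},f_{i}}\geq i,
\]
$d_{g_{i}}\to d_{g_{0}}$ uniformly, and $m_{g_{i},f_{i}}\to m_{g_{0},f_{0}}$ in total variation. If the boundary is non-empty, then $\mu_{p}(g_{i},f_{i})\to\mu_{p}(g_{0},f_{0})$ for all $p\in(1,\infty)$.
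\item Every compact length space with a Borel probability measure is a measured Gromov-Hausdorff limit of closed $n$-dimensional weighted manifolds $(M_{i},g_{i},f_{i})$ with $\ric^{N}_{g_{i},f_{i}}\geq i\,g_{i}$.
\end{enumerate}
\end{cor}

So any consequence of a lower bound for $\ric^{N}_{g,f}$ that passes to such limits already holds without a curvature assumption. In particular, the questions of Wylie and Sakurai have negative answers in every dimension, even topologically:

\begin{cor}\label{cor:failure}
Let $N\in(1,n)$. Each of the following occurs for some complete $n$-dimensional $(M,g,f)$ with $f$ bounded, $\ric^{N}_{g,f}\geq g$ and $H_{g,f}\geq1$:
\begin{enumerate}
\item $\bm=\emptyset$ and $M$ contains a line, but $M$ is not homeomorphic to a product of $\R$ and a manifold;
\item $\bm$ is compact, $m_{g,f}(B_{r}(\bm))/r\to\infty$ as $r\to\infty$, and some ray from $\bm$ realizes the distance from $\bm$ for all time, but $M$ is not homeomorphic to $[0,\infty)\times\bm$;
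\item $M$ is any prescribed compact manifold with non-empty boundary, its diameter is at most $1$, and $\mu_{p}(g,f)$ is smaller than a prescribed positive number, for a given $p\in(1,\infty)$.
\end{enumerate}
\end{cor}

Hence Theorem 1.2 in \cite{W} and Theorems 1.1, 1.3 and 1.5 in \cite{Sa} extend to no $N\in(1,n)$. For $n\geq3$, item (1) can also be obtained from universal covers of the connected sums mentioned above.

\subsection{Uniform limits}
The deformations in Theorem \ref{thm:main} are uniformly bounded, and small outside a set of small measure. They cannot be small everywhere:

\begin{thm}\label{thm:closed}
Let $(g_{0},f_{0})$ be a weighted structure on a closed $n$-dimensional manifold $M$. Let $N\neq n$, and let $K:M\to\R$ be continuous. Suppose that smooth functions $\varphi_{i},\psi_{i}$ converge uniformly to $0$, and that $(g_{i},f_{i}):=(e^{2\varphi_{i}}g_{0},f_{0}+\psi_{i})$ satisfies $\ric^{N}_{g_{i},f_{i}}\geq Kg_{i}$. Then $\varphi_{i},\psi_{i}\to0$ in $W^{1,2}$, and $\ric^{N}_{g_{0},f_{0}}\geq Kg_{0}$.
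\end{thm}

In particular, $\Lambda(n,N)$ cannot be taken arbitrarily small. Theorem \ref{thm:closed} is an analogue, within a conformal class, of the $C^{0}$-closedness of lower scalar curvature bounds due to Gromov \cite{Gro} (see also \cite{Ba}).

\begin{rem}
We leave open whether Theorem \ref{thm:closed} holds for $N\in(1,n)$ when the metrics $g_{i}$ converge uniformly but are not conformal to $g_{0}$.
\end{rem}

\subsection{Organization}
Section \ref{sec:pre} collects curvature formulas and heat kernel bounds. Section \ref{sec:model} constructs the model deformation, and Section \ref{sec:flex} superposes copies of it to prove Theorem \ref{thm:main}. The three corollaries are derived in Section \ref{sec:app}. Theorem \ref{thm:closed} is proved in Section \ref{sec:closed}.

\section{Preliminaries}\label{sec:pre}

We fix a weighted structure $(g_{0},f_{0})$ and $N\neq n$. Unless indicated otherwise, $\Hess$, $\Delta=\tr\Hess$, $\nu$ and all norms refer to $g_{0}$. Symmetric $2$-tensors are measured in the operator norm.

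\subsection{Conformal deformations}
For a pair of covectors $\omega=(\alpha,\beta)$, we put $|\omega|:=|\alpha|+|\beta|$. Let $\mathcal{B}$ be the symmetric bilinear map on such pairs determined by
\[
\mathcal{B}(\omega,\omega)=(n-2)(\alpha\otimes\alpha-|\alpha|^{2}g_{0})-\alpha\otimes\beta-\beta\otimes\alpha+\langle\alpha,\beta\rangle g_{0}+\frac{\beta\otimes\beta}{n-N}.
\]
For smooth $\varphi,\psi$ and $(g,f)=(e^{2\varphi}g_{0},f_{0}+\psi)$, we put
\begin{align*}
\mathcal{T}(\varphi,\psi)&:=\ric^{N}_{g,f}-\ric^{N}_{g_{0},f_{0}},\\
\mathcal{L}(\varphi,\psi)&:=\Hess\bigl(\psi-(n-2)\varphi\bigr)-(\Delta\varphi)g_{0}.
\end{align*}

\begin{lem}\label{lem:conformal}
With $\omega:=(d\varphi,d\psi)$ and $\omega_{0}:=(0,df_{0})$, we have
\begin{equation}\label{eq:T}
\mathcal{T}(\varphi,\psi)=\mathcal{L}(\varphi,\psi)+\mathcal{B}(\omega,\omega)+2\mathcal{B}(\omega,\omega_{0}).
\end{equation}
On $\bm$, we have
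\begin{equation}\label{eq:boundary}
\begin{aligned}
\II_{g}&=e^{\varphi}\bigl(\II_{g_{0}}+(\nu\varphi)g_{0}\bigr),\\
H_{g,f}&=e^{-\varphi}\bigl(H_{g_{0},f_{0}}+\nu((n-1)\varphi-\psi)\bigr).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The standard formulas for a conformal change are
\begin{align*}
\ric_{g}&=\ric_{g_{0}}-(n-2)(\Hess\varphi-d\varphi\otimes d\varphi)-\bigl(\Delta\varphi+(n-2)|d\varphi|^{2}\bigr)g_{0},\\
\Hess_{g}f&=\Hess f-d\varphi\otimes df-df\otimes d\varphi+\langle d\varphi,df\rangle g_{0}.
\end{align*}
They give
\[
\ric^{N}_{g,f}=\ric_{g_{0}}+\Hess f_{0}+\mathcal{L}(\varphi,\psi)+\mathcal{B}(\omega+\omega_{0},\omega+\omega_{0}),
\]
and hence (\ref{eq:T}). The first formula in (\ref{eq:boundary}) is also standard. The second follows by taking the trace, since the unit normal for $g$ is $e^{-\varphi}\nu$.
\end{proof}

\subsection{Radial deformations}
Put $\sigma:=(n-1)/(n-N)$. Note that $\sigma>1$ if and only if $N\in(1,n)$. We define $F=(F_{1},F_{2}):\R^{2}\to\R^{2}$ by
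\begin{equation}\label{eq:F}
\begin{aligned}
F_{1}(a,h)&:=n-2+a^{2}-(n-1)ah,\\
F_{2}(a,h)&:=(a-h)\bigl((\sigma-1)a-\sigma h\bigr).
\end{aligned}
\end{equation}
To smooth functions $\Phi,\Psi:\R\to\R$ we associate the plane curve $z=(a,h)$ given by
\begin{equation}\label{eq:ah}
a:=1+\Phi',\qquad h:=1+\Phi'-\frac{\Psi'}{n-1}.
\end{equation}

\begin{lem}\label{lem:radial}
There is $C_{0}=C_{0}(n,N)\geq1$ such that $|\mathcal{B}(\omega,\omega')|\leq C_{0}|\omega||\omega'|$ for all pairs $\omega,\omega'$, and such that the following holds. Let $r$ be a positive smooth function on an open set with $|dr|=1$, and let $\ell>0$ be a constant. Put $s:=\log(r/\ell)$, $\varphi:=\Phi(s)$ and $\psi:=\Psi(s)$. Then
\[
r^{2}\,\mathcal{T}(\varphi,\psi)=\bigl(F_{1}(z)-a'\bigr)(g_{0}-dr^{2})+(n-1)\bigl(F_{2}(z)-h'\bigr)dr^{2}+\mathcal{E},
\]
where
\[
|\mathcal{E}|\leq C_{0}\bigl(|\Phi'|+|\Psi'|\bigr)\bigl(|r\Hess r-g_{0}+dr^{2}|+r|df_{0}|\bigr).
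\]
\end{lem}

\begin{proof}
The bound for $\mathcal{B}$ is clear. Put $E:=r\Hess r-g_{0}+dr^{2}$. We have $r\,d\varphi=\Phi'dr$ and
\[
r^{2}\Hess\varphi=(\Phi''-\Phi')dr^{2}+\Phi'(g_{0}-dr^{2})+\Phi'E,
\]
and likewise for $\psi$. We collect in $\mathcal{E}$ the terms of (\ref{eq:T}) that contain $E$ or $\omega_{0}$. They satisfy the stated bound.

Write $y:=\Phi'$ and $b:=\Psi'/(n-1)$. In the remaining terms, the coefficient of $g_{0}-dr^{2}$ is
\[
\bigl[-y'-2(n-2)y+(n-1)b\bigr]+\bigl[-(n-2)y^{2}+(n-1)yb\bigr],
\]
and that of $dr^{2}$ is
\[
(n-1)\bigl[b'-y'-b\bigr]+(n-1)\bigl[\sigma b^{2}-yb\bigr].
\]
In each line the first bracket comes from $\mathcal{L}$ and the second from $\mathcal{B}(\omega,\omega)$. Since $y=a-1$ and $b=a-h$, the two lines are equal to
\[
-a'+(n-2)(1-a^{2})+(n-1)ab=F_{1}(z)-a'
\]
and to $(n-1)(-h'+b(\sigma b-a))=(n-1)(F_{2}(z)-h')$, respectively.
\end{proof}

\begin{rem}
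On $\R^{n}$ with $f_{0}=0$ and $r=|x|$, a level set of $r$ is a round sphere of radius $\varrho=re^{\varphi}$ for $g$. Its principal curvatures are $a/\varrho$, and its weighted mean curvature is $(n-1)h/\varrho$. The line $h=0$ corresponds to the warped products in Wylie's splitting theorem. On this line $F_{2}=(\sigma-1)a^{2}$, which is where the threshold $N=1$ enters.
\end{rem}

\subsection{Heat kernels}
This subsection is used only in Section \ref{sec:closed}. Let $M$ be closed. Let $P_{s}$ be the heat semigroup of $g_{0}$ on functions, and $\vec{P}_{s}$ that of the Hodge Laplacian on $1$-forms, so that $dP_{s}=\vec{P}_{s}d$. Denote their kernels by $k_{s}$ and $\vec{k}_{s}$. We use the standard small time bounds (see \cite{Gre}, \cite{LY}): there is $C_{*}\geq1$ such that for $s\in(0,1]$ and $d=d_{g_{0}}(x,y)$,
\begin{gather*}
k_{s}+|\vec{k}_{s}|+\sqrt{s}\,|\nabla_{x}k_{s}|+\sqrt{s}\,|\nabla_{y}\vec{k}_{s}|\leq C_{*}s^{-n/2}e^{-d^{2}/(C_{*}s)},\\
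k_{s}\geq C_{*}^{-1}s^{-n/2}e^{-C_{*}d^{2}/s}.
\end{gather*}
Put $\Gamma:=3C_{*}^{2}$.

\begin{lem}\label{lem:heat}
There is $C>0$ such that the following holds for $0<s\leq s'\leq1/\Gamma$. For a smooth function $u$, $1$-form $\alpha$ and symmetric $2$-tensor $S$,
\begin{equation}\label{eq:smoothing}
\begin{gathered}
|dP_{s}u|\leq Cs^{-1/2}P_{\Gamma s}|u|,\qquad|\vec{P}_{s}\alpha|\leq CP_{\Gamma s}|\alpha|,\\
|\vec{P}_{s}\Div S|\leq Cs^{-1/2}P_{\Gamma s}|S|.
\end{gathered}
\end{equation}
For a continuous function $\rho\geq0$,
\begin{equation}\label{eq:product}
P_{s}\rho\cdot P_{s'}\rho\leq CP_{\Gamma s}(\rho\,P_{\Gamma s'}\rho).
\end{equation}
\end{lem}

\begin{proof}
The Gaussian upper bound at time $s$ is at most $Ck_{\Gamma s}$. This gives (\ref{eq:smoothing}), after an integration by parts for the last inequality. Since $s\leq s'$, the triangle inequality yields
\[
\frac{d_{g_{0}}(x,y)^{2}}{s}+\frac{d_{g_{0}}(y,y')^{2}}{s'}\leq3\left(\frac{d_{g_{0}}(x,y)^{2}}{s}+\frac{d_{g_{0}}(x,y')^{2}}{s'}\right).
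\]
Hence $k_{s}(x,y)k_{s'}(x,y')\leq Ck_{\Gamma s}(x,y)k_{\Gamma s'}(y,y')$. Integrating against $\rho(y)\rho(y')$, we obtain (\ref{eq:product}).
\end{proof}

\section{Model deformations}\label{sec:model}

In Sections \ref{sec:model} and \ref{sec:flex} we assume $N\in(1,n)$.

\subsection{Admissible curves}
We use the maximum norm on $\R^{2}$. The trivial deformation corresponds to the point $O:=(1,1)$, and $F(O)=0$. For $c>0$, we call a smooth plane curve $z=(z_{1},z_{2})$ \textit{$c$-admissible} if
\[
F_{j}(z)-z_{j}'\geq c\,|z-O|\qquad(j=1,2).
\]
These inequalities bound the velocity only from above. So both coordinates may decrease quickly anywhere, and they may increase slowly where $F_{1}$ and $F_{2}$ are positive.

\begin{lem}\label{lem:loop}
There are $c\in(0,1]$, $\kappa>0$, a vector $w_{0}\in\R^{2}$ with positive entries, and a smooth curve $z:\R\to\R^{2}$, all depending only on $n$ and $N$, such that:
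\begin{enumerate}
\item $z=O$ near $-\infty$, and $z(s)=O+e^{-\kappa s}w_{0}$ for $s\geq0$;
\item for every smooth non-increasing $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,0]$, the curve $O+\eta\,(z-O)$ is $c$-admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Put
\[
\theta:=\frac12\min\left\{\frac{1}{n-1},\frac{\sigma-1}{\sigma}\right\}\in\left(0,\frac12\right].
\]
By (\ref{eq:F}), for all $a>0$,
\begin{equation}\label{eq:ray}
F_{1}(a,\theta a)\geq\frac{a^{2}}{2}>0,\qquad F_{2}(a,\theta a)\geq\frac{(\sigma-1)a^{2}}{4}>0.
\end{equation}
This is the only use of the assumption $N\in(1,n)$. The curve will run around the triangle with vertices
\[
O,\qquad Z_{1}:=(1/2,\theta/2),\qquad Z_{2}:=(2/\theta,2).
\]
The entries of $v:=O-Z_{1}$ lie in $[1/2,1]$, and those of $w:=Z_{2}-O$ are at least $1$. On the triangle we have $|Z-O|\leq|w|$, and $|F(Z)|\leq C_{1}|Z-O|$ for some constant $C_{1}$. By (\ref{eq:ray}) and continuity, there are $t_{1}\in(0,1)$ and $c_{1}>0$ such that $F_{1},F_{2}\geq2c_{1}$ on
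\[
\Sigma:=[Z_{1},Z_{2}]\cup\{\,O-tv,\ O+tw\mid t\in[t_{1},1]\,\}.
\]
Put $c:=\min\{1,c_{1}/|w|\}$ and $\kappa:=(C_{1}+1)|w|$. The inequalities defining $c$-admissibility hold at any time at which one of the following is true, where $\chi$ is a function with values in $[0,1]$:
\begin{enumerate}
\item[(a)] $z\in\Sigma$ and $z_{1}',z_{2}'\leq c_{1}$;
\item[(b)] $z=O-\chi v$ and $\chi'\geq2(C_{1}+1)\chi$;
\item[(c)] $z=O+\chi w$ and $\chi'\leq-\kappa\chi$.
\end{enumerate}
Indeed, $F_{j}(z)-z_{j}'$ is at least $c_{1}$ in case (a), at least $\chi'/2-C_{1}\chi\geq\chi$ in case (b), and at least $(\kappa-C_{1}|w|)\chi=|w|\chi$ in case (c).

Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=0$ on $(-\infty,0]$, $\zeta=1$ on $[1,\infty)$, $\zeta'>0$ on $(0,1)$, and $\zeta(t)=e^{-1/t}$ for small $t>0$. For a large constant $R$, we define three arcs.

The first arc is $O-\zeta(Rs)v$ for $s\leq1/R$. The quotient $\zeta'/\zeta$ has a positive lower bound on $\{0<\zeta\leq t_{1}\}$. So for large $R$, (b) holds as long as $\zeta(Rs)\leq t_{1}$. Afterwards (a) holds.

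The second arc is $Z_{1}+\zeta(s/R)(Z_{2}-Z_{1})$ for $s\in[0,R]$. It satisfies (a) for large $R$.

The third arc is $O+\chi w$ for $s\geq0$, where
\[
\chi(s):=\exp\left(-\kappa\int_{0}^{s}\zeta(Rt)\,dt\right).
\]
If $e^{-\kappa/R}\geq t_{1}$, then (a) holds on $[0,1/R]$. On $[1/R,\infty)$ we have $\chi'=-\kappa\chi$, so (c) holds.

All derivatives of the arcs vanish at the junctions $Z_{1}$ and $Z_{2}$. Their concatenation $z$ is therefore smooth and $c$-admissible. We translate the parameter so that time $1/R$ on the third arc becomes time $0$. Then (1) holds, with $w_{0}$ a positive multiple of $w$. Finally, (c) is preserved when $\chi$ is multiplied by a non-increasing function with values in $[0,1]$. This proves (2).
\end{proof}

\subsection{The model}
Cutting off the curve at a late time yields a deformation which is small outside a tiny core.

\begin{prop}\label{prop:model}
There are $\Lambda_{0}>0$ and $c_{0}\in(0,1]$, depending only on $n$ and $N$, with the following property. For every $\delta\in(0,1)$ there are smooth functions $\Phi,\Psi:\R\to\R$ such that:
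\begin{enumerate}
\item $\Phi$ and $\Psi$ are constant near $-\infty$ and vanish on $[0,\infty)$, and $|\Phi|+|\Psi|\leq\Lambda_{0}$;
\item the curve $(a,h)$ in $(\ref{eq:ah})$ satisfies
\[
\min\{F_{1}(a,h)-a',\,F_{2}(a,h)-h'\}\geq c_{0}\bigl(|\Phi'|+|\Psi'|\bigr);
\]
\item $|\Phi|+|\Psi|+|\Phi'|+|\Psi'|\leq\delta$ on $[\log\delta,\infty)$;
\item $\Phi'>0$ and $(n-1)\Phi'-\Psi'>0$ on $[\log\delta,0)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z$ and $\zeta$ be as in Lemma \ref{lem:loop} and its proof. For $L\geq1-\log\delta$, we define
\begin{gather*}
(a,h)(s):=O+\zeta(-s)\bigl(z(s+L)-O\bigr),\\
\Phi(s):=-\int_{s}^{\infty}(a-1)\,dt,\qquad\Psi(s):=-(n-1)\int_{s}^{\infty}(a-h)\,dt.
\end{gather*}
Then (\ref{eq:ah}) holds, and $(a,h)$ is $c$-admissible by Lemma \ref{lem:loop} (2). Moreover,
\[
|\Phi'(s)|+|\Psi'(s)|\leq2n\,|(a,h)(s)-O|\leq2n\,|z(s+L)-O|.
\]
This gives (1) and (2) with $\Lambda_{0}:=2n\int_{\R}|z-O|\,ds$ and $c_{0}:=c/(2n)$. Neither constant depends on $L$.

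For $s\geq\log\delta$ we have $(a,h)(s)-O=\zeta(-s)e^{-\kappa(s+L)}w_{0}$. Hence (3) holds when $L$ is large. Since $\Phi'=a-1$ and $(n-1)\Phi'-\Psi'=(n-1)(h-1)$, we also obtain (4).
\end{proof}

\section{Flexibility}\label{sec:flex}

Let $(M,g_{0},f_{0})$ be as in Theorem \ref{thm:main}. Attaching an open collar, we extend it to a weighted manifold $\hat{M}$ without boundary, which need not be complete. Let $\hat{d}$ be the distance on $\hat{M}$, and put $r_{q}:=\hat{d}(q,\cdot)$. The distance to the empty set is $\infty$.

\subsection{Coverings}
Given $\ell:M\to(0,1]$ and $q\in M$, we write
\[
V_{q}:=\{x\in M\mid r_{q}(x)\leq\ell(q)\},\qquad W_{q}:=\{x\in\hat{M}\mid r_{q}(x)<\ell(q)/100\}.
\]

\begin{lem}\label{lem:net}
There is $m=m(n)$ with the following property. Let $\xi\in(0,1]$, and let $\ell_{0}:M\to(0,1]$ be locally bounded away from $0$. Then there are a positive function $\ell\leq\ell_{0}$ and a set $Q\subset M$ such that:
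\begin{enumerate}
\item the family $\{V_{q}\}_{q\in Q}$ is locally finite with multiplicity at most $m$, and $\ell(x)/2\leq\ell(q)\leq2\ell(x)$ for $x\in V_{q}$;
\item the balls $W_{q}$, $q\in Q$, are disjoint and lie in $M\setminus\bm$;
\item for every $x\in M$ there is $q\in Q$ with $1/5\leq r_{q}(x)/\ell(q)\leq1/2$;
\item for $q\in Q$, the map $\exp_{q}$ is a diffeomorphism on the ball of radius $4\ell(q)$ and changes lengths by a factor in $[1/2,2]$, and on $V_{q}\setminus\{q\}$
\[
|r_{q}\Hess r_{q}-g_{0}+dr_{q}^{2}|+\ell(q)|df_{0}|\leq\xi;
\]
\item $\nu r_{q}\geq1/20$ on $V_{q}\cap\bm$ for $q\in Q$.
\end{enumerate}
\end{lem}

\begin{proof}
We first decrease $\ell_{0}$, keeping it locally bounded away from $0$, so that the following hold for all $x\in M$ and $t\in(0,\ell_{0}(x)]$:
\begin{enumerate}
\item[(a)] assertion (4) holds with $(x,t)$ in place of $(q,\ell(q))$;
\item[(b)] if $\hat{d}(x,\bm)\geq t/10$, then $\nu r_{x}\geq1/20$ on $\bm\cap\{r_{x}\leq t\}$;
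\item[(c)] there is $y\in M$ with $\hat{d}(x,y)=t/4$ and $\hat{d}(y,\bm)\geq t/5$.
\end{enumerate}
To see that this is possible, rescale distances by $1/t$. As $t\to0$, the pair $(\hat{M},M)$ near $x$ becomes smoothly close to $\R^{n}$ paired with a half-space or with $\R^{n}$ itself, uniformly for $x$ in compact sets. In that model $r\Hess r=g_{0}-dr^{2}$, the derivative in (b) is at least $1/10$, and (c) holds with $t/4$ in place of $t/5$.

Define
\[
\ell(x):=\inf_{y\in M}\bigl(\ell_{0}(y)+\hat{d}(x,y)/100\bigr).
\]
This function is positive, at most $\ell_{0}$, and $(1/100)$-Lipschitz for $\hat{d}$. Let $M':=\{x\in M\mid\hat{d}(x,\bm)\geq\ell(x)/10\}$, and let $Q$ be a maximal subset of $M'$ for which the balls $W_{q}$ are disjoint. Then (2) holds, and (4) and (5) follow from (a) and (b).

Suppose that $V_{q}$ meets the ball of radius $\ell(x)$ about $x$. Then $\hat{d}(x,q)\leq\ell(x)+\ell(q)$, so $99/101\leq\ell(q)/\ell(x)\leq101/99$. Thus $W_{q}$ has radius at least $\ell(x)/200$ and lies in the ball of radius $3\ell(x)$ about $x$. Comparing volumes by means of (a), we see that the number of such $q\in Q$ is bounded in terms of $n$. This proves (1).

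For (3), take $y$ as in (c) with $t=\ell(x)$. Then $\ell(y)\leq1.01\,\ell(x)$, so $y\in M'$. By maximality, $W_{y}$ meets $W_{q}$ for some $q\in Q$. Hence
\[
100\,\hat{d}(y,q)\leq\ell(y)+\ell(q)\leq2\ell(y)+\hat{d}(y,q)/100,
\]
and $\hat{d}(y,q)\leq\ell(x)/40$. It follows that $r_{q}(x)/\ell(x)\in[0.225,0.275]$ and $\ell(q)/\ell(x)\in[0.99,1.01]$. This gives (3).
\end{proof}

\subsection{Superposition}\label{sec:super}
With the constants from Lemma \ref{lem:radial}, Proposition \ref{prop:model} and Lemma \ref{lem:net}, we put $\Lambda:=\Lambda_{0}+1$ and $\xi:=c_{0}/(2C_{0})$. Let
\begin{equation}\label{eq:delta}
0<\delta\leq\frac{c_{0}}{3200\,m\,C_{0}},
\end{equation}
and take the corresponding $\Phi,\Psi$ from Proposition \ref{prop:model}. Let $\tau>0$ be a common lower bound for $\Phi'$ and $(n-1)\Phi'-\Psi'$ on $[\log(1/5),\log(1/2)]$.

We apply Lemma \ref{lem:net} with a function $\ell_{0}$ to be chosen later. Note that $\tau$ does not depend on $\ell_{0}$. We put
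\[
\varphi_{q}:=\Phi\left(\log\frac{r_{q}}{\ell(q)}\right),\qquad\psi_{q}:=\Psi\left(\log\frac{r_{q}}{\ell(q)}\right).
\]
These functions are constant near $q$, so they are smooth on $M$. They are supported in $V_{q}$. We define
\[
\varphi:=\sum_{q}\varphi_{q},\qquad\psi:=\sum_{q}\psi_{q},\qquad(g,f):=(e^{2\varphi}g_{0},f_{0}+\psi).
\]
Here and in the rest of this section, $q$ runs over those points of $Q$ for which $V_{q}$ meets $A$.

We call $E_{q}:=\{r_{q}\leq\delta\ell(q)\}\subset W_{q}$ the \textit{core} at $q$. The cores are disjoint. By Proposition \ref{prop:model} (1) and (3), and since $m\delta\leq1$,
\begin{equation}\label{eq:size}
\begin{aligned}
|\varphi|+|\psi|&\leq\Lambda&&\text{on }M,\\
|\varphi|+|\psi|&\leq m\delta&&\text{outside the cores}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:gain}
We have $\mathcal{T}(\varphi,\psi)\geq0$ on $M$. For $x\in A$,
\[
\mathcal{T}(\varphi,\psi)\geq\frac{c_{0}\tau}{8\,\ell(x)^{2}}\,g_{0}\quad\text{at }x.
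\]
For $x\in A\cap\bm$, both $\nu\varphi$ and $\nu((n-1)\varphi-\psi)$ are at least $\tau/(20\,\ell(x))$ at $x$.
\end{lem}

\begin{proof}
Fix $x\in M$, and let $\omega_{q}:=(d\varphi_{q},d\psi_{q})$ at $x$. If $x\in V_{q}\setminus\{q\}$, then $|\omega_{q}|=(|\Phi'|+|\Psi'|)/r_{q}$. Lemma \ref{lem:radial}, Proposition \ref{prop:model} (2) and Lemma \ref{lem:net} (1), (4) give
\begin{equation}\label{eq:single}
\mathcal{T}(\varphi_{q},\psi_{q})\geq\frac{c_{0}-C_{0}\xi}{r_{q}(x)}|\omega_{q}|\,g_{0}\geq\frac{c_{0}}{4\,\ell(x)}|\omega_{q}|\,g_{0}.
\end{equation}
For the other $q$, both $\mathcal{T}(\varphi_{q},\psi_{q})$ and $\omega_{q}$ vanish at $x$. By (\ref{eq:T}),
\[
\mathcal{T}(\varphi,\psi)=\sum_{q}\mathcal{T}(\varphi_{q},\psi_{q})+\sum_{q\neq q'}\mathcal{B}(\omega_{q},\omega_{q'}).
\]
If $x\notin W_{q}$, then Proposition \ref{prop:model} (3) yields $|\omega_{q}|\leq200\delta/\ell(x)$. The balls $W_{q}$ are disjoint, so this applies to at least one member of each pair $q\neq q'$. At most $m$ of the $\omega_{q}$ are non-zero. Hence, by (\ref{eq:delta}),
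\[
\sum_{q\neq q'}|\mathcal{B}(\omega_{q},\omega_{q'})|\leq\frac{400\,m\,C_{0}\,\delta}{\ell(x)}\sum_{q}|\omega_{q}|\leq\frac{c_{0}}{8\,\ell(x)}\sum_{q}|\omega_{q}|.
\]
Together with (\ref{eq:single}), this shows
\[
\mathcal{T}(\varphi,\psi)\geq\frac{c_{0}}{8\,\ell(x)}\sum_{q}|\omega_{q}|\,g_{0}\geq0.
\]
If $x\in A$, then the point $q_{x}$ given by Lemma \ref{lem:net} (3) occurs in the sum. It satisfies $r_{q_{x}}(x)\leq\ell(x)$, so $|\omega_{q_{x}}|\geq\tau/\ell(x)$. This proves the second assertion.

Let $x\in A\cap\bm$. Then $x$ lies in no core. For $V_{q}\ni x$ we have
\[
\nu\varphi_{q}=\Phi'\,\frac{\nu r_{q}}{r_{q}},\qquad\nu((n-1)\varphi_{q}-\psi_{q})=\bigl((n-1)\Phi'-\Psi'\bigr)\frac{\nu r_{q}}{r_{q}}.
\]
By Proposition \ref{prop:model} (4) and Lemma \ref{lem:net} (5), these are non-negative. For $q=q_{x}$ they are at least $\tau/(20\,\ell(x))$.
\end{proof}

\subsection{Distances and measures}
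Next we show that the cores are too sparse to affect distances or measure.

\begin{lem}\label{lem:close}
For every $\epsilon>0$ there is $\delta_{0}=\delta_{0}(n,N,\epsilon)>0$ such that if $\delta\leq\delta_{0}$ and $\ell_{0}\leq\epsilon$, then $(3)$ and $(4)$ of Theorem \ref{thm:main} hold.
\end{lem}

\begin{proof}
Let $\gamma$ be a piecewise smooth curve in $M$, and write $L_{g}$ for length with respect to $g$. Suppose that $\gamma$ meets $E_{q}$ and is not contained in $W_{q}$. Since $\delta\leq1/200$, its part in $W_{q}$ has $g_{0}$-length at least $\ell(q)/200$. The balls $W_{q}$ are disjoint and $\ell\leq1$, so
\[
\sum_{E_{q}\cap\gamma\neq\emptyset}\ell(q)\leq200\,L_{g_{0}}(\gamma)+1.
\]
Follow $\gamma$ until it first meets a core $E_{q}$. Replace the part between this time and the last time at which $\gamma$ lies in $E_{q}$ by two radial segments through $q$, and continue in the same way along the rest of $\gamma$. After finitely many steps we obtain a curve $\tilde{\gamma}$ with the same end points. It consists of parts of $\gamma$ outside the cores, and of at most two radial segments in each core met by $\gamma$. Let $(g',g'')$ be either $(g,g_{0})$ or $(g_{0},g)$. By (\ref{eq:size}),
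\[
L_{g'}(\tilde{\gamma})\leq e^{m\delta}L_{g''}(\gamma)+2e^{\Lambda}\delta\bigl(200\,e^{\Lambda}L_{g''}(\gamma)+1\bigr).
\]
For small $\delta$ this gives (3).

Let $m\delta\leq\epsilon$. By (\ref{eq:size}), the set $\{|\varphi|+|\psi|>\epsilon\}$ is covered by the cores. By Lemma \ref{lem:net} (4), $f_{0}$ varies by at most $1$ on $W_{q}$, and
\[
m_{g_{0},f_{0}}(E_{q})\leq C(n)\,\delta^{n}\,m_{g_{0},f_{0}}(W_{q}).
\]
If $E_{q}$ meets $S$, then $W_{q}\subset B_{\epsilon}(S)$ because $\ell\leq\epsilon$. Summing over these $q$, we obtain (4) once $C(n)\delta^{n}\leq\epsilon$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\delta\leq\delta_{0}(n,N,\epsilon)$ satisfying (\ref{eq:delta}). This fixes $\Phi$, $\Psi$ and $\tau$. Then choose $\ell_{0}\leq\min\{1,\epsilon\}$, locally bounded away from $0$, such that
\begin{align}
2\ell_{0}&\leq\max\{\hat{d}(\cdot,A),\hat{d}(\cdot,M\setminus U)\}&&\text{on }M,\label{eq:l1}\\
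\frac{c_{0}\tau}{8\ell_{0}^{2}}&>e^{2\Lambda}|K|+|\ric^{N}_{g_{0},f_{0}}|&&\text{on }M,\label{eq:l2}\\
\frac{\tau}{20\ell_{0}}&>e^{\Lambda}|K|+|\II_{g_{0}}|+|H_{g_{0},f_{0}}|&&\text{on }\bm.\label{eq:l3}
\end{align}
Condition (\ref{eq:l1}) can be met because $A$ and $M\setminus U$ are disjoint closed sets. Define $\varphi$ and $\psi$ as in Subsection \ref{sec:super}.

By (\ref{eq:size}), they take values in $[-\Lambda,\Lambda]$. By (\ref{eq:l1}), every $V_{q}$ that meets $A$ lies in $U$, so they are supported in $U$. Assertion (1) follows from Lemma \ref{lem:gain} and (\ref{eq:l2}). Assertion (2) follows from Lemma \ref{lem:gain}, (\ref{eq:l3}) and (\ref{eq:boundary}). Lemma \ref{lem:close} gives (3) and (4).
\end{proof}

\section{Approximation and failure of rigidity}\label{sec:app}

In this section Theorem \ref{thm:main} is always applied with $A=U=M$.

\subsection{Existence}

\begin{proof}[Proof of Corollary \ref{cor:existence}]
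Assume (1). For any metric $g'$ and any proper smooth function $u$, the metric $g_{0}:=(1+|du|_{g'}^{2})g'$ is complete. Theorem \ref{thm:main} with $f_{0}=0$ and $K=1$ gives (2). Applying (2) to the torus gives (3).

If $N\notin(1,n)$, then $\ric^{N}_{g,f}\leq\ric^{1}_{g,f}$. By Theorem 1.5 in \cite{W}, a closed manifold with $\ric^{1}_{g,f}>0$ has finite fundamental group. So (3) implies (1).
\end{proof}

\subsection{Approximation}

\begin{proof}[Proof of Corollary \ref{cor:density}]
(1) Let $\varphi_{i},\psi_{i}$ be given by Theorem \ref{thm:main} with $K=i$ and $\epsilon=1/i$. The distances converge uniformly since $M$ is compact. The functions
\[
a_{i}:=e^{(n-p)\varphi_{i}-\psi_{i}},\qquad b_{i}:=e^{n\varphi_{i}-\psi_{i}}
\]
lie between two fixed positive constants and tend to $1$ in measure. Write $m_{0}:=m_{g_{0},f_{0}}$. Then $m_{g_{i},f_{i}}=b_{i}m_{0}\to m_{0}$ in total variation.

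The Rayleigh quotient for $(g_{i},f_{i})$ is $\int a_{i}|du|^{p}dm_{0}/\int b_{i}|u|^{p}dm_{0}$. For fixed $u$ it converges to that for $(g_{0},f_{0})$, so $\limsup\mu_{p}(g_{i},f_{i})\leq\mu_{p}(g_{0},f_{0})$.

For the converse, take $u_{i}$ with $\int b_{i}|u_{i}|^{p}dm_{0}=1$ and with quotient at most $\mu_{p}(g_{i},f_{i})+1/i$. This sequence is bounded in $W^{1,p}_{0}$. Along a subsequence realizing $\liminf\mu_{p}(g_{i},f_{i})$, it converges to some $u$, weakly in $W^{1,p}_{0}$ and strongly in $L^{p}$. Then $\int|u|^{p}dm_{0}=1$, and $a_{i}^{1/p}du_{i}\to du$ weakly in $L^{p}$. Lower semicontinuity of the norm gives $\mu_{p}(g_{0},f_{0})\leq\liminf\mu_{p}(g_{i},f_{i})$.

(2) Let $X$ be the space and $m_{X}$ the measure. By Cassorla \cite{Ca}, every compact length space is a Gromov-Hausdorff limit of closed Riemannian surfaces. Taking products with small flat tori, we obtain closed Riemannian $n$-manifolds $M_{i}$ and Borel $\epsilon_{i}$-isometries $\iota_{i}:M_{i}\to X$ with $\epsilon_{i}\to0$. There are finitely supported probability measures on $M_{i}$ whose images under $\iota_{i}$ converge weakly to $m_{X}$. This remains true if we replace them by probability measures with smooth positive densities at Prokhorov distance at most $1/i$. We now apply (1) to each of the resulting weighted manifolds, and pass to a diagonal sequence.
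\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Corollary \ref{cor:failure}]
(1) Apply Corollary \ref{cor:existence} to $S^{n}$ with three points removed. A complete manifold with more than one end contains a line. A connected product of $\R$ and a manifold has at most two ends.

(2) Let $M$ be the complement in $\R^{n}$ of two open balls with disjoint closures. Apply Theorem \ref{thm:main} to the Euclidean metric with $f_{0}=0$ and $K=1$. Since $\varphi$ and $\psi$ are bounded, $m_{g,f}(B_{r}(\bm))$ grows like $r^{n}$. Since $\bm$ is compact, shortest geodesics from $\bm$ to a divergent sequence of points subconverge to a ray as required. Finally, $M$ is connected, whereas $[0,\infty)\times\bm$ is not.

(3) Take $g_{0}$ of diameter at most $1/2$. Fix a smooth function $u$, compactly supported in $M\setminus\bm$, which equals $1$ on a ball. Fix a non-zero smooth function $v\geq0$ supported in that ball. For $f_{0}=-Tv$, the numerator of the Rayleigh quotient of $u$ is independent of $T$, and the denominator tends to $\infty$ with $T$. Choose $T$ large, and apply Corollary \ref{cor:density} (1).
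\end{proof}

\section{Uniform limits}\label{sec:closed}

Let $M$, $(g_{0},f_{0})$, $N$ and $K$ be as in Theorem \ref{thm:closed}. In this section, constants depend only on these data. The task is to show that the quadratic term in (\ref{eq:T}) disappears in the limit.

\subsection{Kato norms}
For a continuous function $\rho\geq0$ and $t\geq0$, we put
\[
\Vert\rho\Vert_{t}:=\sup_{M}\int_{0}^{t}P_{s}\rho\,ds,\qquad I_{t}\rho:=\int_{0}^{t}s^{-1/2}P_{s}\rho\,ds.
\]
The first quantity is the usual Kato norm (see e.g., \cite{CMT} for its use with Ricci curvature). It is continuous and non-decreasing in $t$. By the semigroup property, $\Vert\rho\Vert_{jt}\leq j\Vert\rho\Vert_{t}$ for positive integers $j$.

\begin{lem}\label{lem:kato}
For $t\in(0,1/\Gamma]$, we have $\Vert(I_{t}\rho)^{2}\Vert_{t}\leq C\Vert\rho\Vert_{t}^{2}$.
\end{lem}

\begin{proof}
By symmetry and (\ref{eq:product}),
\[
(I_{t}\rho)^{2}\leq C\int_{0}^{t}\int_{0}^{s'}(ss')^{-1/2}\,P_{\Gamma s}(\rho\,P_{\Gamma s'}\rho)\,ds\,ds'.
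\]
Put $T:=(1+\Gamma)t$. For $s\leq t$ we have $\int_{0}^{t}P_{r}P_{\Gamma s}\,dr\leq\int_{0}^{T}P_{r}\,dr$ on non-negative functions. Also $\int_{0}^{s'}(ss')^{-1/2}ds=2$. Therefore
\[
\int_{0}^{t}P_{r}\bigl((I_{t}\rho)^{2}\bigr)dr\leq C\int_{0}^{T}P_{r}\left(\rho\int_{0}^{t}P_{\Gamma s'}\rho\,ds'\right)dr\leq C\Vert\rho\Vert_{T}^{2}.
\]
Since $\Vert\rho\Vert_{T}\leq C\Vert\rho\Vert_{t}$, the lemma follows.
\end{proof}

\subsection{Energy estimates}

\begin{prop}\label{prop:energy}
There are $\epsilon_{0},C>0$ with the following property. Let $\varphi,\psi$ be smooth with $|\varphi|+|\psi|\leq\epsilon$, where $\epsilon\in(0,\epsilon_{0}]$. If $(g,f)=(e^{2\varphi}g_{0},f_{0}+\psi)$ satisfies $\ric^{N}_{g,f}\geq Kg$, then
\[
\int_{M}\bigl(|d\varphi|^{2}+|d\psi|^{2}\bigr)\,d\vol_{g_{0}}\leq C\epsilon.
\]
\end{prop}

\begin{proof}
We may assume $\epsilon_{0}\leq\Gamma^{-2}$. Put
\[
u:=\psi-(n-2)\varphi,\qquad v:=u-n\varphi,\qquad G:=|du|^{2}+|dv|^{2}.
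\]
Then $|u|+|v|\leq C\epsilon$, and $G$ is comparable to $|d\varphi|^{2}+|d\psi|^{2}$. The trace of $\mathcal{L}(\varphi,\psi)$ is $\Delta v$. Its trace-free part is the trace-free Hessian $\Hess^{\circ}u$.

By (\ref{eq:T}) and the curvature assumption, there is a constant $C_{2}>0$ with
\[
S:=\mathcal{L}(\varphi,\psi)+C_{2}(1+G)g_{0}\geq0.
\]
We define
\[
\rho:=\tr S+1+G=\Delta v+(nC_{2}+1)(1+G).
\]
The trace-free part of a non-negative tensor is bounded by its trace. Hence
\begin{equation}\label{eq:rho}
1+G+|du|+|\Hess^{\circ}u|+|\Delta v|\leq C\rho.
\end{equation}
Let $t\in(0,\epsilon]$. Since $\int_{0}^{t}P_{s}\Delta v\,ds=P_{t}v-v$, we have
\begin{equation}\label{eq:rhonorm}
\Vert\rho\Vert_{t}\leq C\bigl(\epsilon+\Vert G\Vert_{t}\bigr).
\end{equation}

Next we bound $G$ in terms of $\rho$. The Ricci identity gives
\[
\frac{n-1}{n}\,d\Delta u=\Div\Hess^{\circ}u-\ric_{g_{0}}(\nabla u,\cdot).
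\]
Using $dP_{s}=\vec{P}_{s}d$, (\ref{eq:smoothing}) and (\ref{eq:rho}), we obtain
\[
|dP_{s}\Delta u|+|dP_{s}\Delta v|\leq Cs^{-1/2}P_{\Gamma s}\rho\qquad(0<s\leq t).
\]
We insert this in $du=dP_{t}u-\int_{0}^{t}dP_{s}\Delta u\,ds$ and in the same formula for $v$. The result is
\[
\sqrt{G}\leq C\epsilon\,t^{-1/2}+C\,I_{\Gamma t}\rho.
\]
By Lemma \ref{lem:kato} at time $\Gamma t$, and by (\ref{eq:rhonorm}), there is a constant $C_{3}$ such that
\begin{equation}\label{eq:bootstrap}
\Vert G\Vert_{t}\leq C\epsilon^{2}+C\Vert\rho\Vert_{t}^{2}\leq C_{3}\bigl(\epsilon+\Vert G\Vert_{t}\bigr)^{2}\qquad(0<t\leq\epsilon).
\end{equation}

Choose $\epsilon_{0}<1/(4C_{3})$. Then (\ref{eq:bootstrap}) excludes the value $\Vert G\Vert_{t}=\epsilon$. As $\Vert G\Vert_{t}$ is continuous in $t$ and vanishes at $t=0$, it stays below $\epsilon$ on $[0,\epsilon]$. Using (\ref{eq:bootstrap}) again, we get $\Vert G\Vert_{\epsilon}\leq4C_{3}\epsilon^{2}$. The heat semigroup preserves integrals, so
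\[
\epsilon\int_{M}G\,d\vol_{g_{0}}\leq\vol_{g_{0}}(M)\,\Vert G\Vert_{\epsilon}\leq C\epsilon^{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
By Proposition \ref{prop:energy}, $\varphi_{i},\psi_{i}\to0$ in $W^{1,2}$. So in (\ref{eq:T}) the terms involving $\mathcal{B}$ tend to $0$ in $L^{1}$, and $\mathcal{L}(\varphi_{i},\psi_{i})$ tends to $0$ as a distribution. Also $Kg_{i}\to Kg_{0}$ uniformly. Thus $\ric^{N}_{g_{0},f_{0}}-Kg_{0}$ is the distributional limit of the non-negative tensors $\ric^{N}_{g_{i},f_{i}}-Kg_{i}$. Being continuous, it is non-negative at every point.
\end{proof}

\end{document}
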